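\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{Threshold Selection and Uniqueness in Dynamic Bank Runs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the selection and uniqueness theorem of Dianetti, Ferrari, Hu, and Xing for a bank-run game with a Brownian common state. A depositor who follows the equilibrium rule leaves with the first cluster of withdrawals, so her payoff does not involve the run. The frictionless limit then follows from one chain of inequalities, and uniqueness follows from the derivative tests at a maximum. Neither a limit of the withdrawal dynamics nor a Hopf lemma is needed. The proof drops two hypotheses of the limit theorem. It also shows that a threshold with smooth pasting does not depend on the stock of run-prone depositors.
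\end{abstract}

\section{Introduction}

A depositor's reason to run depends on who else is running. This feedback produces the multiple equilibria of \citet{DD}, and in a dynamic economy it leaves the date of a run undetermined. Public news can settle the date: depositors stay while conditions are good and leave together when conditions fall to a threshold. Is the threshold unique? Does it remain an equilibrium when withdrawals can be executed without delay?

\citet{DFHX}, henceforth DFHX, address these questions in their Proposition~5, which carries what they identify as their main theoretical contribution. It has three parts. If withdrawal opportunities arrive at a finite Poisson rate, exactly one threshold equilibrium exists, and it is monotone. A well-behaved limit of these equilibria is an equilibrium of the frictionless game. That game has at most one threshold equilibrium with a Lipschitz boundary and a smooth value function that pastes smoothly.

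We prove all three parts, and the simplification lies in the last two. For the limit, DFHX extract convergent withdrawal paths by Helly's theorem, identify their singular dynamics, and bound the value of waiting from below uniformly in the rate. We observe instead that the finite-rate economy, started from slightly better conditions, never has more withdrawals than the frictionless one. This bounds the gain from every deviation, and only one hitting time has to converge.

For uniqueness, DFHX translate one boundary until it touches another. They contradict smooth pasting by a Hopf lemma, which they establish for Lipschitz boundaries through exit-time estimates. We leave the boundaries in place and maximize the difference of the two values, less a small parabola centered above the thresholds. The slope of the parabola keeps the maximum out of the withdrawal region, boundary included. At the maximum both values therefore solve the same linear equation, and calculus finishes the proof.

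\medskip

The argument draws on several literatures. First, the finite-rate part uses the translation argument of \citet{FP} and, as in DFHX, the fixed point theorem of \citet{Tarski}. The use of Lipschitz thresholds to make the discontinuous aggregate dynamics well posed comes from \citet{BFP} and \citet{FB}; see also \citet{BB}. We include a brief proof of well-posedness and of continuity of the value, two facts that DFHX use without proof.

Second, stopping at Poisson times and its high-rate limit are studied for a single agent by \citet{DW} and, in much greater generality, by \citet{LR}. Postponing a stopping time to the next arrival is a familiar device in that setting.

Finally, penalizing a difference of solutions is the usual way to prove a comparison principle \citep{CIL}, and the change of variables that makes our equation parabolic is taken from DFHX. What we add is the placement of the penalty, which removes all analysis at the free boundary.

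Section~\ref{sec:model} sets up the game. Section~\ref{sec:result} states the result and its ingredients, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:proofs} contains all proofs, none of which relies on a result of DFHX.

\section{Model}\label{sec:model}

\subsection{Depositors and Payoffs}

The model is that of DFHX, Section~4.2 and Appendix~B. The common state is $Z_t=z+W_t$, where $W_t=\mu t+\sigma B_t$, $\sigma>0$, and $B$ is a standard Brownian motion. Depositors have unit mass. Each leaves for liquidity reasons at rate $\nu\ge0$, and patient depositors turn permanently impatient at rate $\theta$. Only the impatient withdraw strategically.

Let $m_t$ be the withdrawn share, $\chi_t$ the mass of impatient depositors still in the bank, and $h_t=\chi_t+m_t$. The pair $(h,m)$ starts from a point $x=(x_1,x_2)$ of $\cX=\{0\le x_2\le x_1\le1\}$. Then
\[
h_t=1-(1-x_1)e^{-(\theta+\nu)t}.
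\]
Without strategic withdrawals, the share solves $\dot m=\nu(1-m)$. We call a solution of this equation a \emph{quiet path}, and write $m^\circ_t=1-(1-x_2)e^{-\nu t}$ for the one starting from $x_2$.

Deposits yield $r+\delta>0$. The bank fails at rate $\eta m_t$, with $\eta\ge0$, and then repays $\gamma\in[0,1)$ per dollar. Impatient depositors discount at rate $\beta(Z_t)$. Set
\[
q(z,m)=\nu+\beta(z)+\eta m,\qquad f(z,m)=r+\delta-\beta(z)-(1-\gamma)\eta m,
\]
and $D_t=\exp(-\int_0^tq(Z_s,m_s)\,ds)$. While she waits, a depositor collects $r+\delta+\nu+\gamma\eta m_t=q+f$ per unit of time in expectation. Planning to withdraw her dollar at $\tau\le\infty$ is therefore worth $\E[\int_0^\tau D_t(q+f)\,dt+D_\tau]=1+J(z,m,\tau)$, where
\[
J(z,m,\tau)=\E\int_0^\tau D_t\,f(Z_t,m_t)\,dt.
\]
The function $\beta$ is bounded and strictly decreasing, $\rho:=\nu+\inf\beta>0$, and
\begin{gather}
r+\delta+(1-\gamma)\nu\ge\gamma\sup\beta,\label{ass:comp}\\
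\inf\beta<r+\delta-(1-\gamma)\eta,\qquad \sup\beta>r+\delta.\label{ass:dom}
\end{gather}

If $\vartheta<\infty$, the depositor may withdraw only at the arrivals $\tau_1<\tau_2<\cdots$ of an independent Poisson clock of rate $\vartheta$, or never. If $\vartheta=\infty$, she may use any stopping time. In either case $V(z;m)$ is the supremum of $J(z,m,\tau)$ over the permitted times. Share processes take values in $[0,1]$ and are adapted to $B$. We write $\|\cdot\|$ for the supremum norm.

\subsection{Threshold Equilibrium}

A \emph{threshold} is a Borel function $b:\cX\to\mathbb R$. It tells impatient depositors to withdraw when $a_t:=\mathbf 1\{Z_t\le b(h_t,m_t)\}$ equals one. We call a resulting share process a \emph{flow} of $b$. For $\vartheta<\infty$, counting entries and exits gives $\dot\chi=\theta(1-h)-(\nu+\vartheta a)\chi$. A flow is thus an absolutely continuous solution of
\begin{equation}\label{eq:flow}
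\dot m_t=\vartheta a_t(h_t-m_t)+\nu(1-m_t),\qquad m_0=x_2.
\end{equation}
For $\vartheta=\infty$, a flow is a nondecreasing right-continuous process $m\le h$, with $m_{0-}=x_2$, that obeys two rules. If $Z_t\le b(h_t,m_{t-})$, then $m_t=h_t$. Otherwise, $m$ follows the quiet path from $m_{t-}$ on some interval $[t,t+\varepsilon)$. In both cases, every flow equals $m^\circ$ before
\[
\tau^b=\tau^b(x,z):=\inf\{t\ge0:Z_t\le b(h_t,m^\circ_t)\}.
\]

\begin{definition}[Threshold equilibrium]
Take a threshold $b$ and a flow $m^{x,z}$ from each initial state, and let $V^b(x,z)=V(z;m^{x,z})$. For $\vartheta<\infty$, $b$ is an equilibrium if $V^b(x,b(x))=0$ for all $x$. For $\vartheta=\infty$, $b$ is an equilibrium if $\tau^b$ attains $V^b(x,z)$ for all $(x,z)$. Such an equilibrium is \emph{regular} if $b$ is Lipschitz and, on $\{z>b(h,m)\}$, the function $V^b$ is $C^{1,1,2}$ and satisfies
\begin{gather}
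\Big[(\theta+\nu)(1-h)\partial_h+\nu(1-m)\partial_m+\mu\partial_z+\tfrac12\sigma^2\partial_{zz}-q\Big]V^b+f=0,\label{eq:pde}\\
\partial_zV^b(h,m,z)\to0\quad\text{as }z\downarrow b(h,m).\label{eq:paste}
\end{gather}
\end{definition}

\subsection{Discussion of Assumptions}

\paragraph{Payoffs and regularity.} Conditions \eqref{ass:comp} and \eqref{ass:dom} are those of DFHX. Their proofs also use strict monotonicity of $\beta$ and positive discounting. Regularity is the hypothesis of their uniqueness result. Because $\cX$ is compact, their locally Lipschitz thresholds are Lipschitz, and locally uniform convergence of thresholds is uniform.

\paragraph{The common state.} DFHX use Brownian motion in both frictionless results. For finite $\vartheta$ they describe $Z$ as a continuous, translation-invariant Markov process. With the time homogeneity that their comparison of different initial states requires, this is again a Brownian motion with drift, unless it is deterministic. We exclude the deterministic case, where there are no shocks and \eqref{eq:flow} does not determine the value of a threshold.\footnote{Take $\sigma=\nu=0$, $b(h,m)=m$, $z=x_2$, and $0<\mu<\vartheta(x_1-x_2)$. Both a constant share and an immediate run solve \eqref{eq:flow}.}

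\section{Equilibrium Selection and Uniqueness}\label{sec:result}

\subsection{Comparing Payoffs and Withdrawals}

The first lemma measures how better conditions and fewer withdrawals raise the value of waiting.

\begin{lem}\label{lem:payoff}
There is a constant $C>0$ such that the following hold for all $z\le z'$, share processes $m,m'$, and stopping times $\tau$.
\begin{enumerate}
\item[(a)] If $m'\le m$, then $J(z',m',\tau)\ge J(z,m,\tau)$, strictly if $z'>z$ and $\tau>0$.
\item[(b)] $|J(z',m',\tau)-J(z,m,\tau)|\le C(z'-z)+C\sup_t\E|m'_t-m_t|$.
\item[(c)] For each $\vartheta<\infty$ and compact interval $I$ there is $\kappa>0$ such that
\[
V(z';m')\ge V(z;m)+\kappa(z'-z)-Cd
\]
whenever $z,z'\in I$, $d\ge0$, and $m'\le m+d$.
\end{enumerate}
\end{lem}

To order two flows, it suffices to compare withdrawal decisions when one has just overtaken the other. Below, $x'\le x+d$ means $x_i'\le x_i+d$ for $i=1,2$.

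\begin{lem}\label{lem:flow}
Let $m'$ be a flow at a finite rate $\vartheta$, and $m$ a flow at rate $\vartheta$ or $\infty$. Their thresholds and common-state paths may differ. Let $0\le d<d'$, and let their initial states satisfy $x'\le x+d$. If $a'_t\le a_t$ whenever $d<m'_t-m_t<d'$, then $m'\le m+d$.
\end{lem}

The next lemma confirms that monotone thresholds have flows.

\begin{lem}\label{lem:exist}
Let $b$ be continuous and nondecreasing.
\begin{enumerate}
\item[(a)] If $\vartheta<\infty$ and $b$ is Lipschitz, there is an almost surely unique flow from each state, and $(h,m,Z)$ is strong Markov. Moreover, $V^b(x,\cdot)$ has a modulus of continuity independent of $x$.
\item[(b)] If $\vartheta=\infty$, there is a flow from each state.
\end{enumerate}
\end{lem}

\subsection{Leaving with the First Cluster}

A depositor who withdraws at $\tau^b$ experiences only the quiet path. Whatever the flow does afterward, her net payoff is
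\[
U^b(x,z):=J\big(z,m^\circ,\tau^b(x,z)\big).
\]
A threshold is a frictionless equilibrium exactly when $V^b=U^b$.

\begin{lem}\label{lem:hit}
Let $b$ be Lipschitz, or continuous and nondecreasing.
\begin{enumerate}
\item[(a)] If continuous thresholds $b_n$ converge uniformly to $b$ and $(x^n,z^n)\to(x,z)$, then $U^{b_n}(x^n,z^n)\to U^b(x,z)$.
\item[(b)] If $b$ is an equilibrium for $\vartheta=\infty$, then $V^b$ is bounded and continuous. It vanishes for $z\le b(x)$, and is positive and increasing in $z$ for $z>b(x)$.
\end{enumerate}
\end{lem}

Part (b) says that an equilibrium threshold is the optimal stopping boundary of its own value function, which is how DFHX phrase the equilibrium condition.

\begin{prop}[Selection and uniqueness]\label{prop:main}
\leavevmode
\begin{enumerate}
\item[(i)] For each $\vartheta<\infty$ there is exactly one equilibrium threshold $b_\vartheta$. It is Lipschitz and nondecreasing, and withdrawing at the first opportunity with $Z_t\le b_\vartheta(h_t,m_t)$ is optimal.
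\item[(ii)] If $b_\vartheta\to b$ uniformly along a sequence $\vartheta\to\infty$, then $b$ is a nondecreasing equilibrium for $\vartheta=\infty$. Along that sequence, the equilibrium values $V_\vartheta$ converge locally uniformly to $V^b$.
\item[(iii)] For $\vartheta=\infty$ there is at most one regular equilibrium threshold. If it exists, it depends on $m$ alone.
\end{enumerate}
\end{prop}

If $b$ is nondecreasing in $(h,m)$, then $b(\chi+m,m)$ is nondecreasing in $(\chi,m)$. Proposition~\ref{prop:main} therefore contains Proposition~5 of DFHX. Their limit theorem also assumes that $b$ is Lipschitz and that the values converge. Part (ii) needs neither assumption.

\section{Conclusion}\label{sec:conclusion}

Both frictionless results follow from studying the depositor up to the first cluster. This view also shows how much smooth pasting assumes. The stock $\chi$ does not affect payoffs before a cluster, so a regular threshold cannot respond to it. There is a parallel in the two-player exit game of \citet{AY}, where an interval of joint exit thresholds is sustainable and a refinement picks one computed as if the rival stayed. Like DFHX, we do not assert that a regular equilibrium exists, or that the limit in part (ii) is regular. By part (iii), a limit that varies with $\chi$ is not.

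\appendix
\numberwithin{equation}{section}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:payoff}}

Primes mark quantities computed from $(z',m')$. Along each path, let
\[
p_t=D_t^{-1}\Big(\int_t^\tau D_s(q+f)\,ds+D_\tau\Big),\qquad t\le\tau.
\]
This is a weighted average of $1$ and the ratios $(q+f)/q$. These ratios lie between two positive constants and are at least $\gamma$ by \eqref{ass:comp}, so the same is true of $p$. Since $\dot p=q(p-1)-f$, integrating the derivative of $D'(p-1)$ over $[0,\tau]$ gives
\begin{equation}\label{eq:identity}
J(z',m',\tau)-J(z,m,\tau)=\E\int_0^\tau D'_t\Big[\big(\beta(Z_t)-\beta(Z'_t)\big)p_t+\eta(m_t-m'_t)(p_t-\gamma)\Big]dt.
\end{equation}
This proves (a). Next,
\[
\E[\beta(Z_t)-\beta(Z_t')]=\int\P(y-z'<W_t<y-z)\,|d\beta|(y).
\]
By the form of the Gaussian density, this is at most a constant times $(z'-z)/\sqrt t$. As $D'_t\le e^{-\rho t}$, (b) follows. For $t\in[1,2]$ and $z,z'\in I$, it is also at least a positive constant times $z'-z$. Every permitted $\tau$ exceeds $2$ on the event $\{\tau_1>2\}$, which is independent of $W$, and $D'_t\ge e^{-2\|q\|}$ for $t\le2$. So the first term in \eqref{eq:identity} contributes at least $\kappa(z'-z)$. The second contributes at least $-Cd$, which proves (c). \qed

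\subsection{Proof of Lemma \ref{lem:flow}}

We have $h'\le h+d$ at all times. While $m'-m\in(d,d')$, it follows that $0\le h'-m'<h-m$ and $1-m'<1-m$. If both rates are finite, \eqref{eq:flow} shows that $m'-m$ is then nonincreasing. If $m$ is frictionless, $m<h$ forces $a=0$ and hence $a'=0$. Both flows are then quiet, and the same conclusion holds. The difference starts at or below $d$ and has no upward jumps, so it never exceeds $d$. \qed

\subsection{Proof of Lemma \ref{lem:exist}}

\noindent\underline{Statement (a)}. Fix a continuous path $w$ of the common state. Starting from $m^{(0)}=h$, let $m^{(n+1)}$ solve the linear equation \eqref{eq:flow} with $a_t=\mathbf 1\{w_t\le b(h_t,m_t^{(n)})\}$. The solution of that equation stays below $h$ and increases with $a$. Hence the iterates decrease and dominate every flow. Their indicators decrease to that of the limit, because $b$ is continuous and nondecreasing. The limit $M(w)$ is therefore the largest flow. It is Borel in $(x,w)$ and nonanticipative. Restarted at any time it is again the largest flow, which gives the strong Markov property.

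Let $L>0$ be a Lipschitz constant of $b$. For $\varepsilon>0$, set
\[
K=1+2L\vartheta,\qquad \varphi_t=K\min(t,\varepsilon),\qquad m^\pm=M(z+W\mp\varphi).
\]
Every flow $m$ from $(x,z')$ with $|z'-z|\le\varepsilon$ satisfies
\[
m^--\vartheta\varepsilon\le m\le m^++\vartheta\varepsilon.
\]
To see this, apply Lemma~\ref{lem:flow} with $d=\vartheta\varepsilon$ and $d'=2\vartheta\varepsilon$. Flows from $x$ differ by at most $\vartheta t$, so a gap in $(d,d')$ requires $t>\varepsilon$. Then $\varphi_t=\varepsilon+Ld'$ covers both $|z'-z|$ and the difference between the two threshold values, so the indicators are ordered as required.

By the Cameron--Martin formula, the laws of $W-\varphi$ and $W+\varphi$ have relative entropy $2K^2\varepsilon/\sigma^2$. Pinsker's inequality gives $\E(m^+_t-m^-_t)\le K\sqrt\varepsilon/\sigma$. Any two flows $m,m'$ from $x$, with common states starting within $\varepsilon$ of $z$, thus satisfy
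\[
\sup_t\E|m_t-m_t'|\le2\vartheta\varepsilon+K\sqrt\varepsilon/\sigma.
\]
This gives uniqueness and, by Lemma~\ref{lem:payoff}(b), the modulus of continuity.

\medskip
\noindent\underline{Statement (b)}. Launch a quiet path from $x_2$ at time $0$, and one from $h_s$ at every rational time $s\ge0$. Kill each at the first time its value $y$ satisfies $Z_t\le b(h_t,y)$. Let $m_t$ be the infimum of $h_t$ and the values of the paths alive at $t$. Quiet paths are nondecreasing, do not cross, and stay below $h$. So later paths lie above earlier ones, and $m$ is adapted and nondecreasing.

If $Z_t\le b(h_t,m_{t-})$, no path is alive at $t$, since its value would be at least $m_{t-}$. Then $m_t=h_t$, and $m$ is right-continuous at $t$ because $m\le h$.

If $Z_t>b(h_t,m_{t-})$, no path is killed near the point $(t,m_{t-})$. At rational times just before $t$, there are living paths arbitrarily close to $m_{t-}$, and they survive past $t$. (For $t=0$, use the path from $x_2$.) Hence $m_t=m_{t-}$ and some path is alive at $t$. While it lives, so do all lower paths alive at $t$, as $b$ is nondecreasing. During that time $m$ is the infimum of a fixed family of quiet paths, and so is quiet. \qed

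\subsection{Proof of Lemma \ref{lem:hit}}

\noindent\underline{Statement (a)}. The process $Y_t=Z_t-b(h_t,m_t^\circ)$ is continuous, and is positive before $\tau=\tau^b$. On $\{\tau<\infty\}$, either assumption on $b$ gives $Y_{\tau+s}\le\sigma(B_{\tau+s}-B_\tau)+ks$ for a constant $k$. Almost surely, the right side is negative for some arbitrarily small $s>0$. The corresponding processes $Y^n$ converge uniformly to $Y$, so their hitting times converge to $\tau$ in $[0,\infty]$. For $t>0$, $Z_t$ almost surely avoids the countably many discontinuities of $\beta$. Dominated convergence, with bound $\|f\|e^{-\rho t}$, proves the claim.

\medskip
\noindent\underline{Statement (b)}. The function $V^b=U^b$ is bounded, continuous by (a), and zero for $z\le b(x)$. For $z'>z>b(x)$, let $\tau=\tau^b(x,z)>0$. The flow from $(x,z')$ is quiet before $\tau$, so Lemma~\ref{lem:payoff}(a) gives
\[
V^b(x,z')\ge J(z',m^\circ,\tau)>J(z,m^\circ,\tau)=V^b(x,z)\ge0.
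\]
This proves positivity and monotonicity. \qed

\subsection{Proof of Proposition \ref{prop:main}(i)}

\noindent\underline{Existence}. For every share process $m$, Lemma~\ref{lem:payoff}(a) gives
\[
J(z,1,\tau_1)\le V(z;m)\le J(z,0,\tau_1)+\E\int_0^\infty e^{-\rho t}f(Z_t,0)^+\,dt.
\]
By \eqref{ass:dom} and dominated convergence, there are $z_-<z_+$ such that the right side is negative for $z\le z_-$ and the left side is positive for $z\ge z_+$. Take $\kappa$ from Lemma~\ref{lem:payoff}(c) with $I=[z_--1,z_++1]$, and set $L=C/\kappa$. Let $\mathcal B$ consist of the functions $b:\cX\to[z_-,z_+]$ such that
\[
b(x')\le b(x)+Ld\quad\text{whenever }d\ge0\text{ and }x'\le x+d.
\]
These functions are nondecreasing and Lipschitz, and they form a complete lattice under the pointwise order.

Let $b'\le b$ in $\mathcal B$, $x'\le x+d$, and $z,z'\in I$ with $z'-z>Ld$. Compare the flow $m'$ of $b'$ from $(x',z')$ with the flow $m$ of $b$ from $(x,z)$. While $m'-m<d':=(z'-z)/L$, we have $b'(h',m')\le b(h,m)+z'-z$, so $a'\le a$. Lemma~\ref{lem:flow} gives $m'\le m+d$, and Lemma~\ref{lem:payoff}(c) gives
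\begin{equation}\label{eq:key}
V^{b'}(x',z')>V^b(x,z).
\end{equation}
In particular, the continuous function $V^b(x,\cdot)$ is strictly increasing on $I$. It has a single zero $Tb(x)\in[z_-,z_+]$, and is negative below it and positive above it. Applying \eqref{eq:key} to these zeros shows that $Tb'(x')\le Tb(x)+Ld$. Thus $T$ maps $\mathcal B$ into itself and preserves order. By Tarski's theorem, such a map of a complete lattice has a fixed point $b$, and this $b$ is an equilibrium.

\medskip
\noindent\underline{Uniqueness}. Let $\tilde b$ be any equilibrium. Its values lie in $[z_-,z_+]$. Suppose that $c=\|\tilde b-b\|>0$.\footnote{If indifference is required only at states reachable from time zero, as in DFHX, take the supremum over those states. Flows do not leave that set.} For small $\varepsilon>0$, choose $x$ such that $\tilde z=\tilde b(x)$ is more than $c-\varepsilon$ away from $b(x)$. Move $\tilde z$ by $c+\varepsilon$ in the direction of $b(x)$, reaching a point $z$ with $|z-b(x)|<2\varepsilon$.

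Let $\tilde m$ be the flow of $\tilde b$ from $(x,\tilde z)$, and $m$ the flow of $b$ from $(x,z)$. While $|\tilde m-m|<\varepsilon/L$, the two threshold values differ by less than $c+\varepsilon$, which is the gap between the common states. The economy with the higher common state then has the lower indicator. By Lemma~\ref{lem:flow} it has the lower flow, so Lemma~\ref{lem:payoff}(c) yields
\[
\kappa c\le|V(z;m)-V(\tilde z;\tilde m)|=|V^b(x,z)-V^b(x,b(x))|.
\]
By Lemma~\ref{lem:exist}(a), the right side vanishes as $\varepsilon\to0$, a contradiction.

\medskip
\noindent\underline{Optimality}. If a bounded adapted sequence $G_n$ converges to $G_\infty$, the first $n\le\infty$ at which it equals its Snell envelope is an optimal stopping time \citep[Chapter~4]{CRS}. For $G_n=\int_0^{\tau_n}D_tf\,dt$, the strong Markov property identifies the envelope as $G_n+D_{\tau_n}V^b(h_{\tau_n},m_{\tau_n},Z_{\tau_n})^+$. It equals $G_n$ exactly when $Z_{\tau_n}\le b(h_{\tau_n},m_{\tau_n})$. \qed

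\subsection{Proof of Proposition \ref{prop:main}(ii)}

The optimal rule at rate $\vartheta$ does not stop before $\tau^{b_\vartheta}$. The continuation value at that time is at most $0$. It is at least $-\|f\|/\vartheta$, since the depositor can take her next opportunity. Hence
\begin{equation}\label{eq:VU}
|V_\vartheta-U^{b_\vartheta}|\le\|f\|/\vartheta.
\end{equation}

The limit $b$ is continuous and nondecreasing, so it has frictionless flows by Lemma~\ref{lem:exist}(b). Let $m$ be any such flow from $(x,z)$. Set $\varepsilon=\|b_\vartheta-b\|+1/\vartheta$, and let $m'$ be the rate-$\vartheta$ flow of $b_\vartheta$ from $(x,z+\varepsilon)$. When $|m'-m|$ is small enough, uniform continuity of $b$ gives $b_\vartheta(h,m')\le b(h,m)+\varepsilon$, so $a'\le a$. By Lemma~\ref{lem:flow}, $m'\le m$.

Thus $J(z,m,\tau)\le J(z+\varepsilon,m',\tau)$ for every stopping time $\tau$. Postponing $\tau$ to the next Poisson arrival costs at most $\|f\|/\vartheta$. Therefore
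\[
U^b(x,z)\le V^b(x,z)\le V_\vartheta(x,z+\varepsilon)+\frac{\|f\|}{\vartheta}\le U^{b_\vartheta}(x,z+\varepsilon)+\frac{2\|f\|}{\vartheta}.
\]
By Lemma~\ref{lem:hit}(a), the right side tends to $U^b(x,z)$. So $V^b=U^b$, and $b$ is an equilibrium. The same lemma and \eqref{eq:VU} give $V_\vartheta\to V^b$ locally uniformly. \qed

\subsection{Proof of Proposition \ref{prop:main}(iii)}

Let $b_1,b_2$ be regular equilibria, possibly equal. Start them from the same withdrawn share, with possibly different values of $h$, and set $v_i(t,z)=V^{b_i}(h^i_t,m^\circ_t,z)$. By Lemma~\ref{lem:hit}(b), $v_i$ is bounded, continuous, nonnegative, and nondecreasing in $z$. By the same lemma, \eqref{eq:pde}, and \eqref{eq:paste},
\begin{align}
\big[\partial_t+\mu\partial_z+\tfrac12\sigma^2\partial_{zz}-q(z,m_t^\circ)\big]v_i+f(z,m_t^\circ)&=0\quad\text{where }v_i>0,\label{eq:v1}\\
\partial_zv_i&=0\quad\text{where }v_i=0.\label{eq:v2}
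\end{align}
Fix $R>\max b_1$ and $\alpha,\varepsilon>0$. On $[0,\infty)\times\mathbb R$, define
\[
w=v_2-v_1,\qquad G(t,z)=w(t,z)-\alpha e^{\rho t}-\varepsilon(z-R)^2.
\]
Suppose $G$ is positive somewhere. It then attains its maximum at a point $(t,z)$, where $v_2>v_1\ge0$. If $v_1(t,z)=0$, then $z<R$, and \eqref{eq:v2} gives
\[
\partial_zG=\partial_zv_2+2\varepsilon(R-z)>0,
\]
which is impossible at a maximum. So both functions satisfy \eqref{eq:v1} at $(t,z)$. Subtract the two equations and use $\partial_tG\le0$, $\partial_zG=0$, and $\partial_{zz}G\le0$:
\[
\rho w\le qw=\partial_tw+\mu\partial_zw+\tfrac12\sigma^2\partial_{zz}w\le\rho\alpha e^{\rho t}+2\varepsilon\mu(z-R)+\varepsilon\sigma^2.
\]
Consequently,
\[
\rho\sup G\le\varepsilon\big[\sigma^2+2\mu(z-R)-\rho(z-R)^2\big]\le\varepsilon(\sigma^2+\mu^2/\rho).
\]
The final bound also holds if $G$ is nowhere positive. Letting $\varepsilon\to0$ and then $\alpha\to0$ gives $v_2\le v_1$.\footnote{DFHX remark that their uniqueness result allows time-dependent $\mu$ and $\sigma$, with $\sigma$ bounded away from zero. This proof covers such coefficients when they are locally bounded. The initial time becomes part of the state in Lemma~\ref{lem:hit}, and the maximizing $t$ stays bounded as $\varepsilon\to0$ because $\alpha e^{\rho t}\le\|v_2\|$.} By symmetry, $v_1=v_2$.

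The zero sets at $t=0$ therefore agree, so $b_1(h^1,m)=b_2(h^2,m)$ for all $h^1,h^2\in[m,1]$. This proves both uniqueness and independence of $h$. \qed

\end{document}
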